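# A short proof of the sharp invertibility theorem for Bernoulli matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jain, Sah and Sawhney proved a sharp lower tail bound for the least singular value of a Bernoulli($p$) matrix with $p<1/2$. We give a short proof of their theorem at full strength. The only results quoted are the inequalities of Kolmogorov–Rogozin and Hoeffding. No earlier theorem about random matrices is used.

## 1. Introduction

Let $B_n(p)$ be the $n\times n$ matrix with independent Bernoulli($p$) entries. Write $\|\cdot\|$ for the Euclidean norm and $s_n(B)=\min_{\|x\|=1}\|Bx\|$.

**Theorem 1** (Jain, Sah and Sawhney [JSS1]). *Fix $p\in(0,1/2)$. There are $C_p,\epsilon_p,n_p>0$ such that for all $n\ge n_p$ and $t\ge0$,*
$$\mathbb P\big(s_n(B_n(p))\le t/\sqrt n\big)\le C_pt+\big(2+(1-\epsilon_p)^n\big)\,n(1-p)^n .$$

### Previous work

Rudelson and Vershynin [RV] proved the bound $Ct+e^{-cn}$ for centred subgaussian entries. Tikhomirov [T] introduced "inversion of randomness" and obtained $C_{p,\varepsilon}t+(1-p+\varepsilon)^n$ for $p\le1/2$. Sharp asymptotics for small $p$ are due to Basak and Rudelson [BR], Litvak and Tikhomirov [LT], and Huang [H].

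The only proof of Theorem 1 for all $p<1/2$ that I know is that of [JSS1], extended to other entry laws in [JSS2]. It has two parts.

* For unstructured vectors, it rebuilds inversion of randomness on slices of the cube. This involves admissible lattice boxes, averaging sequences, and an iterated $\ell^\infty$ decrement that quotes [T, Proposition 4.10].
* For structured vectors, it proves a sharp estimate using a non-centred form of the theorem of [RV] and a modification of its proof.

Hu, Song and Wu [HSW] recently found the sharp asymptotics for entries *uniform* on a finite set. They replace Tikhomirov's averaging by Fourier moments of order about $n/\log n$, together with counting theorems for linear relations. Gong [G] uses a Gaussian version of their method for random signs. These papers do not treat biased entries, and both quote the structured-vector estimate of [JSS2].

### What is new

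We prove a reduction to linear dependencies of bounded length. The proof is the same for every finitely supported law, so we state it in that generality.

Let $\xi$ be a non-constant random variable with finite support $S\subset[-1,1]$. Put
$$q=\max_{a\in S}\mathbb P(\xi=a),\qquad h=-\sum_{a\in S}\mathbb P(\xi=a)\log\mathbb P(\xi=a).$$
Let $B$ be an $n\times n$ matrix of independent copies of $\xi$. Let $D_m$ be the event that some set of at most $m$ rows, or of at most $m$ columns, is linearly dependent.

**Theorem 2.** *Let $\max(q^2,e^{-h})<\beta<1$. There are $m$ and $C$, depending only on $\xi$ and $\beta$, such that for all large $n$ and all $t\ge0$,*
$$\mathbb P\big(\{s_n(B)\le t/\sqrt n\}\setminus D_m\big)\le C(t+\beta^n).$$

Theorem 1 follows by a union bound (Section 2). The proof makes three simplifications.

1. **No sharp estimate for structured vectors is needed.** A crude bound shows that compressible almost-null vectors occur on *both* sides of $B$ with probability at most $\beta^n$. When they occur on one side only, the estimate for unstructured vectors applies (Sections 3 and 6). This removes the input that [HSW] and [G] take from [JSS2], and all use of the theorem of [RV].
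2. **Inversion of randomness becomes one moment of fixed order** (Section 4). Since the order does not depend on $n$, only finitely many systems of linear relations occur, and they need not be counted.
3. **There is no analysis on slices.** The restriction to typical rows is an indicator function. We either discard it or use it to bound the probability of a single vector.

Several ideas are borrowed, although everything we need from them is proved here. Even moments of the high-frequency part appear in [HSW]. Averaging them over a Gaussian vector and sorting by kernel dimension appears in [G]. Section 5 is a continuous form of the threshold argument of [T]; see also [G]. The restriction to typical rows comes from [LT], and random rounding from [Liv]. The decomposition of the sphere and Case 1 of Section 6 follow [RV].

Throughout, $n$ is sufficiently large. Constants depend only on $\xi$ and $\beta$ unless indicated otherwise.

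## 2. Two lemmas, and the deduction of Theorem 1

Let $\mathcal L(X,r)=\sup_z\mathbb P(|X-z|\le r)$. The Kolmogorov–Rogozin inequality [R] states that for independent real $X_i$ and $0<r_i\le r$,
$$\mathcal L\Big(\sum_iX_i,r\Big)\le Cr\Big(\sum_i\big(1-\mathcal L(X_i,r_i)\big)r_i^2\Big)^{-1/2},$$
where $C$ is absolute.

**Lemma 3.** *There are $C_0,c_0>0$, depending only on $\xi$, with the following property. Let $\zeta$ be a vector of $k$ independent copies of $\xi$, let $x\in\mathbb R^k\setminus\{0\}$, and let $z\in\mathbb R$. Then*
$$\text{(a)}\quad \mathbb E\,\frac1{1+(\langle\zeta,x\rangle-z)^2}\le C_0\Big(\sum_i\min(x_i^2,1)\Big)^{-1/2},\qquad\text{(b)}\quad \mathbb P\big(|\langle\zeta,x\rangle|\le c_0\|x\|\big)\le q .$$

*Proof.* Let $\Delta<1$ be one third of the least gap between points of $S$. Apply the inequality to the terms with $x_i\ne0$, taking $r=1$ and $r_i=\Delta\min(|x_i|,1)$. Since $\mathcal L(\zeta_ix_i,r_i)=q$, we get
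$$\mathcal L(\langle\zeta,x\rangle,1)\le C'\Big(\sum_i\min(x_i^2,1)\Big)^{-1/2}.$$
Summing over intervals of length $2$ gives (a).

For (b), rescale so that $\|x\|=C'/q$. If $\|x\|_\infty\le1$, the display gives $\mathcal L(\langle\zeta,x\rangle,\Delta)\le q$. If some $|x_i|>1$, the same bound follows by conditioning on all $\zeta_j$ with $j\neq i$. So $c_0=\Delta q/C'$ works. ∎

**Lemma 4.** *For each $k\ge1$ there are a finite family $\mathcal K_k$ of subspaces of $\mathbb R^k$ and a constant $c_k>0$ with the following property. Every matrix $A$ with entries in $S$, with $k$ columns and any number of rows, satisfies*
$$\ker A\in\mathcal K_k,\qquad\|A\theta\|\ge c_k\operatorname{dist}(\theta,\ker A)\quad\text{for all }\theta\in\mathbb R^k.$$

*Proof.* Deleting repeated rows preserves the kernel and does not increase $\|A\theta\|$. It leaves one of finitely many matrices. ∎

**Proof of Theorem 1 from Theorem 2.** Put $\sigma=\sum_a\mathbb P(\xi=a)^2$. For independent copies $\xi_1,\xi_2$ of $\xi$ and nonzero $\theta_1,\theta_2$, Cauchy–Schwarz gives
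$$\mathbb P(\theta_1\xi_1+\theta_2\xi_2=z)=\sum_a\mathbb P(\theta_1\xi_1=a)\,\mathbb P(z-\theta_2\xi_2=a)\le\sigma.\tag{1}$$

A minimal dependent set of $k$ columns is a zero column if $k=1$. If $k\ge2$, its kernel is a line in $\mathcal K_k$ spanned by a vector with no zero coordinate. By (1) and independence of the rows, given columns have a given such kernel with probability at most $\sigma^n$. The same holds for sets of rows, so
$$\mathbb P(D_m)\le2n\,\mathbb P(\xi=0)^n+O_m(n^m\sigma^n).\tag{2}$$

Now let $\xi$ be Bernoulli($p$) with $p<1/2$. Then $q=1-p$ and $q^2<\sigma=p^2+q^2<q$. Also $e^{-h}=p^pq^q\le\sigma$ by the weighted AM–GM inequality. Fix $\beta\in(\sigma,q)$. Theorem 2 and (2) give
$$\mathbb P\big(s_n(B)\le t/\sqrt n\big)\le Ct+2nq^n+O(\beta^n).$$
This proves Theorem 1 with any $\epsilon_p>0$ such that $(1-\epsilon_p)q>\beta$. ∎

In Sections 3–6 we prove Theorem 2. We write $b$ for a vector of $n$ independent copies of $\xi$.

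## 3. Compressible vectors

Let $\delta\in(0,1/4)$ and $\kappa=\delta^4/4$. A unit vector $x\in\mathbb R^n$ is *spread* if $|x_i|\ge\kappa/\sqrt n$ for at least $\kappa n$ indices. Otherwise it is *compressible*. By Cauchy–Schwarz, a compressible vector satisfies
$$\|x\|_1\le\kappa\sqrt n+\sqrt{\kappa n}\le\delta^2\sqrt n.\tag{3}$$
Let $\mathcal C(B)$ be the event that $\|Bx\|\le\delta\sqrt n$ for some compressible unit vector $x$.

**Lemma 5.** *If $\delta$ is a small enough constant, then*
$$\mathbb P(\mathcal C(B))\le\beta^{n/2}\qquad\text{and}\qquad\mathbb P\big(\mathcal C(B)\cap\mathcal C(B^\top)\big)\le\beta^n.$$

*Proof.* Suppose that $x$ witnesses $\mathcal C(B)$, and put $u=\sqrt n\,x/\delta$, so that $\|Bu\|\le n$. Round the coordinates independently to $z_i\in\{\lfloor u_i\rfloor,\lceil u_i\rceil\}$ with $\mathbb Ez_i=u_i$. Then
$$\mathbb E\|z\|_1=\|u\|_1\le\delta n,\qquad\mathbb E\|B(z-u)\|^2\le n^2/4,\qquad\|z-u\|\le\sqrt n .$$
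By Markov's inequality, some outcome $z$ satisfies $\|Bz\|\le2n$ and lies in
$$\mathcal N=\{z\in\mathbb Z^n:\ \|z\|_1\le2\delta n,\ \|z\|\ge\sqrt n/(2\delta)\}.$$
This set is small:
$$|\mathcal N|\le\sum_{z\in\mathbb Z^n}\delta^{\|z\|_1-2\delta n}=a_\delta^n,\qquad a_\delta:=\delta^{-2\delta}\,\frac{1+\delta}{1-\delta}.$$

Fix $z\in\mathcal N$ and a set $I$ of at most $2\delta n$ indices. Markov's inequality and Lemma 3(b) give
$$\mathbb P\big(\|(Bz)_{I^c}\|\le2n\big)\le e^{4\delta n}\big(\mathbb Ee^{-\delta\langle b,z\rangle^2/n}\big)^{(1-2\delta)n}\le q_\delta^n,\tag{4}$$
where $q_\delta:=e^{4\delta}\big(q+e^{-c_0^2/(4\delta)}\big)^{1-2\delta}$. As $\delta\to0$ we have $a_\delta q_\delta\to q<\sqrt\beta$. Choose $\delta$ with $a_\delta q_\delta\le\sqrt\beta$. A union bound over $\mathcal N$ proves the first claim.

For the second, fix $z,z'\in\mathcal N$ with supports $J$ and $I$ respectively. Both supports have size at most $2\delta n$. The vector $(Bz)_{I^c}$ depends only on the block $I^c\times J$ of $B$, and $(B^\top z')_{J^c}$ depends only on the block $I\times J^c$. These blocks are disjoint, so (4) gives
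$$\mathbb P\big(\|Bz\|\le2n,\ \|B^\top z'\|\le2n\big)\le q_\delta^{2n}.$$
Now sum over the at most $a_\delta^{2n}$ pairs. ∎

From now on $\delta$ and $\kappa$ are fixed.

## 4. Vectors with poor anticoncentration have small volume

Fix $\alpha$ with $e^{-h}<\alpha<\beta$, and define the set of *typical* vectors
$$T=\{a\in S^n:\ \mathbb P(b=a)\le\alpha^n\}.$$
The function $a\mapsto-\log\mathbb P(b=a)$, evaluated at a random row, is a sum of $n$ independent bounded variables of mean $h>\log(1/\alpha)$. Hoeffding's inequality therefore gives $\mathbb P(b\notin T)\le e^{-cn}$. So we can fix an integer constant $Q$ such that
$$\mathbb P(B\text{ has more than }Q\text{ atypical rows})\le2^ne^{-cQn}\le\beta^n.\tag{5}$$

For $t>0$ and $x\in\mathbb R^n$, define the smoothed small ball probability
$$\rho_t(x)=\mathbb E\Big[\mathbf 1_T(b)\exp\Big(-\frac{\pi\langle b,x\rangle^2}{nt^2}\Big)\Big].$$
Let $\Omega$ be the set of $x\in\mathbb R^n$ such that $\|x\|\le2\sqrt n$ and $|x_i|\ge\kappa/2$ for at least $\kappa n$ indices.

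**Proposition 6.** *There is a constant $L$ such that for every $\varepsilon>0$, all $n\ge n_0(\varepsilon)$ and all $t\ge\beta^n$,*
$$\operatorname{vol}\{x\in\Omega:\ \rho_t(x)>Lt\}\le\varepsilon^n.$$

It is essential that $L$ does not depend on $\varepsilon$.

*Proof.* Put $s=t\sqrt n$, so $s\ge\beta^n$. The formula for the Fourier transform of a Gaussian gives
$$\frac{\rho_t(x)}s=\int_{\mathbb R}e^{-\pi s^2\theta^2}\,\mathbb E\big[\mathbf 1_T(b)\,e^{2\pi i\theta\langle b,x\rangle}\big]\,d\theta .$$
Fix a smooth, even, compactly supported $\chi:\mathbb R\to[0,1]$ equal to $1$ on $[-1,1]$. Split the integral as $f_{\rm lo}(x)+f_{\rm hi}(x)$ by inserting the factors $\chi(\theta)$ and $1-\chi(\theta)$. Both parts are real, because $\chi$ is even.

*Low frequencies.* Write $e^{-\pi s^2\theta^2}=\mathbb Ee^{2\pi i\theta g}$, where $g$ is a centred Gaussian variable independent of $b$. Then
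$$f_{\rm lo}(x)=\mathbb E\big[\mathbf 1_T(b)\,\check\chi(\langle b,x\rangle+g)\big],\qquad\check\chi(y):=\int\chi(\theta)e^{2\pi i\theta y}\,d\theta=O\Big(\frac1{1+y^2}\Big).$$
Take absolute values, discard the indicator, and apply Lemma 3(a) conditionally on $g$. This gives $|f_{\rm lo}|\le(L-1)/\sqrt n$ on $\Omega$, for a constant $L$. It remains to bound the volume of
$$U=\{x:\ \|x\|\le2\sqrt n,\ f_{\rm hi}(x)>1/\sqrt n\}.$$

*High frequencies.* Let $k$ be an even integer, to be chosen independently of $n$. Let $A$ be an $n\times k$ matrix whose columns are independent copies of $b$, and let $\mathcal T$ be the event that all its columns are typical. Expanding the $k$th power and integrating in $x$ first gives
$$M_k:=\int_{\mathbb R^n}f_{\rm hi}(x)^ke^{-\pi\|x\|^2}dx=\int_{\mathbb R^k}\prod_{j=1}^k\big(1-\chi(\theta_j)\big)\,e^{-\pi s^2\|\theta\|^2}\,\mathbb E\big[\mathbf 1_{\mathcal T}\,e^{-\pi\|A\theta\|^2}\big]\,d\theta .$$
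The integrand vanishes outside $\Theta=\{\theta:\min_j|\theta_j|\ge1\}$. Split according to $\ker A$, and use Lemma 4 and $\pi>2$:
$$M_k\le\sum_{K\in\mathcal K_k}\int_\Theta e^{-s^2\|\theta\|^2-c_k^2\operatorname{dist}(\theta,K)^2}\;\mathbb E\big[\mathbf 1_{\mathcal T\cap\{\ker A=K\}}\,e^{-\|A\theta\|^2}\big]\,d\theta.\tag{6}$$

Fix $K$, of dimension $d$, and fix $\theta\in\Theta$. We bound the expectation in (6) in two ways.

* *Using the columns, it is at most $\alpha^{dn}$.* Take a basis of $K$ in reduced echelon form. On $\{\ker A=K\}$, it expresses $d$ specified columns as specified linear combinations of the other $k-d$. Given those, each of the $d$ columns is typical and takes its prescribed value with probability at most $\alpha^n$.
* *Using the rows, it is at most $(C_0/\sqrt k)^n$.* Discard the indicator. The $n$ rows $\zeta$ of $A$ are independent. Since $e^{-y^2}\le1/(1+y^2)$ and all $|\theta_j|\ge1$, Lemma 3(a) gives $\mathbb Ee^{-\langle\zeta,\theta\rangle^2}\le C_0/\sqrt k$.

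Integrating separately along $K$ and $K^\perp$, the remaining factor in (6) has integral at most
$$(\sqrt\pi/s)^d(\sqrt\pi/c_k)^{k-d}=O_k(\beta^{-dn}).$$
Since $\mathcal K_k$ is finite, we conclude that
$$M_k=O_k(\eta_k^n),\qquad\eta_k:=\max_{0\le d\le k}\min\Big\{\Big(\frac\alpha\beta\Big)^d,\ \frac{C_0}{\beta^d\sqrt k}\Big\}.$$
For every $d_0$ we have $\eta_k\le\max\{(\alpha/\beta)^{d_0},\,C_0\beta^{-d_0}/\sqrt k\}$. As $\alpha<\beta$, it follows that $\eta_k\to0$ when $k\to\infty$.

Fix an even $k$ with $e^{4\pi}\eta_k<\varepsilon$. Then $f_{\rm hi}^k\ge0$, so $\operatorname{vol}U\le n^{k/2}e^{4\pi n}M_k\le\varepsilon^n$ for large $n$. ∎

## 5. Normal vectors

Put $\Lambda=\max(4L,2/\kappa)$ and $C_1=4e^\pi\Lambda$. Call a matrix $H\in S^{(n-1)\times n}$ *bad* if there are a spread unit vector $v\in\ker H$ and a number $r\ge\beta^n$ such that
$$\mathbb P_b\big(b\in T,\ |\langle b,v\rangle|\le r\big)>C_1r.$$

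**Proposition 7.** *Let the entries of $H$ be independent copies of $\xi$. The probability that $H$ is bad and has at most $Q$ atypical rows is at most $\beta^{2n}$.*

*Proof.* We show that a bad $H$ nearly annihilates a sizeable part of a set that is small by Proposition 6.

*Choosing a scale.* Let $v$ and $r$ witness that $H$ is bad, and put $u=\sqrt n\,v$. The integer power $\tau$ of $4$ lying in $[r,4r)$ satisfies $\rho_\tau(u)>e^{-\pi}C_1r>\Lambda\tau$. Since $\rho_\tau\le1$, there is a largest power $\tau$ of $4$ with $\rho_\tau(u)>\Lambda\tau$. Call it $t/2$. Then
$$\rho_{t/2}(u)>\Lambda t/2,\qquad\rho_{2t}(u)\le2\Lambda t,\qquad\beta^n\le t\le2/\Lambda\le\kappa.\tag{7}$$
There are $O(n)$ possible values of $t$.

*Perturbing the normal.* Let $w$ be uniform on $[-t/8,t/8]^n$, and put $x=u+w$. Then $x\in\Omega$, because $t\le\kappa$. For fixed $b\in S^n$, put
$$Y=\frac{\sqrt\pi\,\langle b,u\rangle}{t\sqrt n},\qquad Z=\frac{\sqrt\pi\,\langle b,w\rangle}{t\sqrt n}.$$
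We have $\mathbb E_wZ^2\le1/16$. Hoeffding's inequality gives $\mathbb P_w(|Z|>a)\le2e^{-2a^2}$, and hence $\mathbb E_we^{Z^2}\le3$. From $Y^2/2-Z^2\le(Y+Z)^2\le2Y^2+2Z^2$ we obtain
$$e^{-4Y^2}(1-2Z^2)\le e^{-(Y+Z)^2}\le e^{-Y^2/4}e^{Z^2}.$$
Multiply by $\mathbf 1_T(b)$ and average over $b$, then over $w$. This gives
$$\mathbb E_w\big(\rho_{t/2}(u)-\rho_t(x)\big)_+\le\tfrac18\rho_{t/2}(u),\qquad\mathbb E_w\,\rho_t(x)\le3\rho_{2t}(u).$$
Also $\mathbb E_w\|Hx\|^2=\mathbb E_w\|Hw\|^2\le n^2t^2/64$. By (7) and Markov's inequality, each of the conditions
$$\rho_t(x)>\Lambda t/4,\qquad\rho_t(x)\le24\Lambda t,\qquad\|Hx\|\le nt$$
fails with probability at most $1/4$. Define the deterministic set
$$V_t=\{x\in\Omega:\ Lt<\rho_t(x)\le24\Lambda t\}.$$
We have shown that every bad $H$ satisfies, for one of the $O(n)$ values of $t$,
$$\operatorname{vol}\{x\in V_t:\ \|Hx\|\le nt\}\ge\tfrac14(t/4)^n.\tag{8}$$

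*The first moment.* Now fix $t$ and $x\in V_t$, and let $H$ be random, with rows $R_i$. Suppose that $\|Hx\|\le nt$ and that at most $Q$ rows are atypical. Then some set $I$ of $n-1-Q$ rows satisfies
$$\prod_{i\in I}\mathbf 1_T(R_i)\exp\Big(-\frac{\pi\langle R_i,x\rangle^2}{nt^2}\Big)\ge e^{-\pi n}.$$
For fixed $I$, this product has mean $\rho_t(x)^{n-1-Q}$. So the supposed event has probability at most $2^ne^{\pi n}(24\Lambda t)^{n-1-Q}$.

Integrate over $x\in V_t$, a set of volume at most $\varepsilon^n$ by Proposition 6. By Markov's inequality, the probability that (8) holds and $H$ has at most $Q$ atypical rows is at most
$$4(4/t)^n\cdot2^ne^{\pi n}(24\Lambda t)^{n-1-Q}\cdot\varepsilon^n\le4\big(192\,e^\pi\Lambda\,\beta^{-Q-1}\varepsilon\big)^n.$$
Neither $\Lambda$ nor $Q$ depends on $\varepsilon$. Choose $\varepsilon$ so that the last bracket is at most $\beta^3$, and sum over $t$. ∎

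## 6. Proof of Theorem 2

Put $m=Q+\lceil9/\delta^2\rceil$ and $\mathcal E=\{s_n(B)\le t/\sqrt n\}\setminus D_m$. By monotonicity in $t$, it suffices to show that $\mathbb P(\mathcal E)=O(t)$ when $\beta^n\le t\le1$.

Both $\mathcal E$ and the law of $B$ are invariant under transposition. Lemma 5 therefore gives
$$\mathbb P(\mathcal E)\le\beta^n+2\,\mathbb P\big(\mathcal E\setminus\mathcal C(B)\big).\tag{9}$$

Let $R_1,\dots,R_n$ be the rows of $B$, and let $H_i$ be $B$ with row $i$ deleted. Choose a unit vector $v_i\in\ker H_i$ as a function of $H_i$. Let $\mathcal G$ be the event that $B$ has at most $Q$ atypical rows and no $H_i$ is bad. By (5) and Proposition 7,
$$\mathbb P(\mathcal G^c)\le\beta^n+n\beta^{2n}\le2t.\tag{10}$$

Let $E_i(r)$ be the event that $H_i$ is not bad, $v_i$ is spread, $R_i\in T$, and $|\langle R_i,v_i\rangle|\le r$. Since $R_i$ is independent of $H_i$, the definition of a bad matrix gives
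$$\mathbb P\big(E_i(r)\mid H_i\big)\le C_1r\qquad\text{for all }r\ge\beta^n.\tag{11}$$

Suppose that $\mathcal E$ and $\mathcal G$ hold and that $\mathcal C(B)$ fails. Then every $v_i$ is spread. Indeed, $\|Bv_i\|=|\langle R_i,v_i\rangle|\le\|v_i\|_1$, so by (3) a compressible $v_i$ would witness $\mathcal C(B)$.

Choose a unit vector $y$ with $\|\sum_jy_jR_j\|\le t/\sqrt n$. Taking the inner product with $v_i$ gives $|y_i|\,|\langle R_i,v_i\rangle|\le t/\sqrt n$. Hence
$$E_i\Big(\frac t{\sqrt n\,|y_i|}\Big)\text{ holds whenever }R_i\in T\text{ and }y_i\ne0.\tag{12}$$

**Case 1: $y$ is spread.** By (12), at least $\kappa n-Q\ge\kappa n/2$ of the events $E_i(t/\kappa)$ hold. By (11) and Markov's inequality, this has probability at most $2C_1t/\kappa^2$.

**Case 2: $y$ is compressible.** We claim that some index $i$ satisfies
$$R_i\in T\qquad\text{and}\qquad n^{-2}\le|y_i|\le\delta/3.\tag{13}$$
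Let $I=\{j:R_j\notin T\text{ or }|y_j|>\delta/3\}$, so that $|I|\le m$. If the claim fails, then $|y_j|<n^{-2}$ for all $j\notin I$. Since $\|R_j\|\le\sqrt n$, this gives
$$\|y_I\|\ge\frac12,\qquad\Big\|\sum_{j\in I}y_jR_j\Big\|\le\frac2{\sqrt n}.$$
But $D_m$ fails, so the rows indexed by $I$ are linearly independent. Lemma 4 then bounds the last norm below by $\frac12\min_{1\le k\le m}c_k$. This is a contradiction for large $n$, which proves the claim.

For each $i$, let $F_i$ be the event that some compressible unit vector $y'$ satisfies
$$|y_i'|\le\delta/3,\qquad\Big\|\sum_{j\ne i}y_j'R_j\Big\|\le\tfrac23\delta\sqrt n .$$
This event depends only on $H_i$. Adding back $y_i'R_i$ shows that $F_i\subset\mathcal C(B^\top)$, so $\mathbb P(F_i)\le\beta^{n/2}$ by Lemma 5.

For the index in (13), the event $F_i$ holds with $y'=y$, and $E_i(n^{3/2}t)$ holds by (12). By (11), Case 2 therefore has probability at most
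$$\sum_{i=1}^n\mathbb P\big(F_i\cap E_i(n^{3/2}t)\big)\le n\cdot\beta^{n/2}\cdot C_1n^{3/2}t\le t .$$

Combining the two cases with (9) and (10) gives $\mathbb P(\mathcal E)=O(t)$. This proves Theorem 2, and hence Theorem 1. ∎

## 7. Remarks

**Uniformity in $p$.** In the Bernoulli case, fix $\alpha$, $\beta$ and $\epsilon_p$. The other constants depend on $p$ only through a lower bound for $p$ and the margins in the strict inequalities
$$e^{-h}<\alpha<\beta,\qquad\sigma<\beta<(1-\epsilon_p)q.$$
One choice of constants thus works in a neighbourhood of $p$. By compactness, Theorem 1 is uniform on compact subsets of $(0,1/2)$. This is the uniformity used in [JSS1] to settle the conjecture of Litvak and Tikhomirov for varying $p$.

**Other laws.** For uniform signs, Theorem 2 and (2) give Tikhomirov's bound $C_\varepsilon t+(1/2+\varepsilon)^n$.

If $\xi$ is not uniform on its support, then $\max(q^2,e^{-h})<\sigma$, so we may take $\beta<\sigma$. Equality in (1) requires $\theta_1\xi$ and $z-\theta_2\xi$ to have the same law. This forces $|\theta_1|=|\theta_2|$ and determines $z$. Hence each of the finitely many relations of length at least two counted in (2), other than $\xi_1=\pm\xi_2$, has probability strictly below $\sigma$ in one row. So for some $\varepsilon>0$,
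$$\mathbb P\big(s_n(B)\le t/\sqrt n\big)\le Ct+2n\,\mathbb P(\xi=0)^n+n(n-1)\big(\sigma^n+\mathbb P(\xi_1=-\xi_2)^n\big)+(\sigma-\varepsilon)^n .$$
This recovers the sharp upper bound of [JSS2] for non-uniform laws.

We do not recover the finer results of [HSW] and [G] for uniform laws, and we do not treat the separate result of [JSS1] on matrices with fixed row sums.
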